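\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{{\rm vol}}

\title{The fifth and the eighth Busemann--Petty problems\\ for convex bodies with rotational symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1956 Busemann and Petty asked whether ellipsoids are the only origin symmetric convex bodies for which the maximal inscribed cones over central sections all have the same volume, and whether they are the only ones whose curvature function is proportional to the $(n+1)$-st power of the section function. We answer both questions affirmatively for bodies of revolution in every dimension $n\geq 3$, for a larger class of bodies invariant under products of orthogonal groups, and for the unit balls of all complex normed planes. We assume neither smoothness nor closeness to an ellipsoid. The problems are not settled here for bodies without additional symmetries.
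\end{abstract}

\section{Introduction and Results}

In \cite{BP}, Busemann and Petty posed ten problems on central sections of origin symmetric convex bodies. They originate in the theory of area in normed spaces, see \cite{Thompson}. The first of them led Lutwak \cite{Lutwak} to the notion of the intersection body $IK$, whose radial function is $\vol_{n-1}(K\cap u^\perp)$, and its solution was completed in \cite{GKS,Zhang}.

\vskip 2mm\noindent
The fifth and the eighth problem ask for characterizations of ellipsoids. Let $K$ be an origin symmetric convex body in $\R^n$, $n\geq 3$, with support function $h_K$. The largest cone with base $K\cap u^\perp$ and apex in $K$ has volume $\frac1n h_K(u)\vol_{n-1}(K\cap u^\perp)$. The {\em fifth problem} asks whether $K$ must be an ellipsoid if, for some $c>0$,
\begin{equation}\label{BP5}
h_K(u)\,\vol_{n-1}(K\cap u^\perp)=c\qquad\text{for all }u\in S^{n-1}.
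\end{equation}
Equivalently, $IK$ is a dilate of the polar body of $K$, or again, $K$ solves the isoperimetric problem for the Busemann area of its own norm. The {\em eighth problem} asks whether $K$ must be an ellipsoid if it has a curvature function $f_K$ and
\begin{equation}\label{BP8}
f_K(u)=c\,\vol_{n-1}(K\cap u^\perp)^{n+1}\qquad\text{for all }u\in S^{n-1}.
\end{equation}
Centered ellipsoids satisfy both equations.

\vskip 2mm\noindent
The closest published result that we know of is due to Alfonseca, Nazarov, Ryabogin and Yaskin \cite{ANRY}. They answer both questions affirmatively when $K$ is sufficiently close to the Euclidean ball in the Banach--Mazur distance. For the related equation $IK=cK$, a local result was obtained by Fish, Nazarov, Ryabogin and Zvavitch \cite{FNRZ}. Milman, Shabelman and Yehudayoff \cite{MSY} then solved this equation, and $I(IK)=cK$, globally. Their proof uses that the latter is an Euler--Lagrange equation, and we know of no such interpretation of \eqref{BP5} or \eqref{BP8}.

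\vskip 2mm\noindent
In this paper we give global solutions of both problems in the presence of rotational symmetries. The next statement summarizes Theorems \ref{ThmBlocks} and \ref{ThmComplex} below.

\vskip 2mm\noindent
{\bf Theorem}\par\noindent
{\em Let $K$ be a convex body in $\R^n$ that satisfies \eqref{BP5} or \eqref{BP8}. Then $K$ is an ellipsoid in each of the following cases.
\begin{itemize}
\item[(i)] $K$ is invariant under $O(n_1)\times\dots\times O(n_k)$, where $k\geq2$, $n_1+\dots+n_k=n$, $n_1\geq 2$, $n_2\geq1$ and $n_j\geq3$ for $j\geq3$.
\item[(ii)] $n=4$ and $K$ is the unit ball of a complex norm on $\C^2$.
\end{itemize}}

\noindent
The number of factors in (i) is arbitrary, and the norm of $K$ may depend on the lengths of the $k$ components through any unconditional norm on $\R^k$. In (ii) the only symmetries assumed are those of a circle. The case $k=2$ reads as follows.

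\vskip 2mm\noindent
{\bf Corollary}\par\noindent
{\em For every $n\geq3$, the fifth and the eighth Busemann--Petty problems have affirmative answers for origin symmetric bodies of revolution, and more generally for bodies invariant under $O(p)\times O(n-p)$.}

\vskip 2mm\noindent
In low dimensions we get a statement that only involves the size of the symmetry group.

\vskip 2mm\noindent
{\bf Corollary}\par\noindent
{\em An origin symmetric counterexample to either problem in $\R^3$ has only finitely many linear symmetries. The group of linear symmetries of such a counterexample in $\R^4$ has dimension at most one.}

\vskip 2mm\noindent
For (i) we consider a ratio of two first derivatives of the norm which is constant for ellipsoids. We show that the corresponding ratio for the section function is an average of it with respect to a positive measure. This yields a maximum principle of Perron--Frobenius type, and much of the work goes into making it strict at the singular orbits. For (ii) we write the equations as conformally invariant systems in the plane and apply the method of moving spheres of Li and Zhu \cite{LiZhu}, in the integral form developed by Li \cite{Li}; see also \cite{CLO}.

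\section{Background}

\subsection{Background from convex geometry}

General references are \cite{Gardner,Schneider}. All convex bodies below are origin symmetric, and $\|\cdot\|_K$ is the norm with unit ball $K$. For $u\neq0$ we put
$$
\sigma_K(u)=\frac{|u|}{\vol_{n-1}(K\cap u^\perp)}.
$$
By Busemann's theorem \cite{Busemann}, $\sigma_K$ is a norm. The body $K$ has the curvature function $f_K$ if its surface area measure has density $f_K$ on $S^{n-1}$. We extend $f_K$ to be homogeneous of degree $-(n+1)$. Then, with a change of the constant in the first case, \eqref{BP5} and \eqref{BP8} become
$$
h_K=c\,\sigma_K\qquad\text{and}\qquad f_K=c\,\sigma_K^{-(n+1)}.
$$
For $T\in GL(n)$,
\begin{equation}\label{transform}
h_{TK}=h_K\circ T^t,\qquad \sigma_{TK}=|\det T|^{-1}\,\sigma_K\circ T^t,\qquad f_{TK}=(\det T)^2f_K\circ T^t .
\end{equation}
Hence both equations are preserved by $GL(n)$, with the same constant if $|\det T|=1$.

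\vskip 2mm\noindent
A real random variable is {\em symmetric unimodal} if its law is a mixture of the point mass at $0$ and of uniform laws on intervals $[-s,s]$. For a variable with a density, this means that the density can be chosen even and nonincreasing on $[0,\infty)$. By a theorem of Wintner, see \cite[Chapter 1]{DJ}, a sum of independent symmetric unimodal variables is symmetric unimodal.

\subsection{Background from elliptic equations}\label{BackPDE}

We use Caffarelli's regularity theorem for the Minkowski problem \cite{Caf1,Caf2}: if $f_K$ is positive and of class $C^{m,\alpha}$ on $S^{n-1}$, where $m\geq0$ and $0<\alpha<1$, then $h_K\in C^{m+2,\alpha}(S^{n-1})$, the matrix $\nabla^2h_K+h_K\,{\rm Id}$ is positive definite, and its determinant is $f_K$. Here $\nabla^2$ is the Hessian on the sphere.

In this situation $\|\cdot\|_K^2/2$, the Legendre transform of $h_K^2/2$, is of class $C^{m+2,\alpha}$ away from the origin. So is $\sigma_K$, because
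$$
\frac1{\sigma_K(u)}=\frac1{n-1}\int_{S^{n-1}\cap u^\perp}\|x\|_K^{1-n}\,dx,\qquad u\in S^{n-1}.
$$
If $K$ satisfies \eqref{BP8}, then $f_K$ is positive and Lipschitz on the sphere, and we can iterate. Thus {\em every solution of \eqref{BP8} is $C^\infty$ with positive curvature.}

\vskip 2mm\noindent
We also use the strong maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}. Let $(c^{ij})$ be continuous and positive definite on $S^{n-1}$, let $v$ be smooth, and suppose that
\begin{equation}\label{super}
v\geq0\qquad\text{and}\qquad c^{ij}(\nabla_{ij}v+v\,\delta_{ij})\leq0
\end{equation}
on a connected open set $\Omega$. Then $c^{ij}\nabla_{ij}v\leq0$ on $\Omega$. So either $v=0$ on $\Omega$, or $v>0$ on $\Omega$ and the inner normal derivative of $v$ is positive at every smooth boundary point at which $v$ vanishes.

\section{A first analysis of the section function}\label{SecSections}

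\subsection{Definitions}

Let $\R^n=V_1\oplus\dots\oplus V_k$, $k\geq2$, be an orthogonal decomposition whose dimensions $n_j=\dim V_j$ satisfy
\begin{equation}\label{dims}
n_1\geq2,\qquad n_2\geq1,\qquad n_j\geq3\quad\text{for }j\geq3.
\end{equation}
In Sections \ref{SecSections} and \ref{SecBlocks}, {\em invariant} means invariant under $O(V_1)\times\dots\times O(V_k)$. We fix unit vectors $e_j\in V_j$ and identify $a\in\R^k$ with $\sum_ja_je_j$. For $x=x_1+\dots+x_k$ with $x_j\in V_j$, we write
$$
r_j=|x_j|,\qquad r(x)=(r_1,\dots,r_k),\qquad t_j=\langle x,e_j\rangle.
$$
An invariant function $g$ satisfies $g(x)=g(r(x))$, and we identify it with its restriction to $[0,\infty)^k$. We put
$$
\cO=\{a\in\R^k:\ a_1>0,\ a_2>0\}.
$$

For $a\in\cO$, the hyperplane $a^\perp\subset\R^n$ is parametrized by $y\in V_1\cap e_1^\perp$ and $x_2,\dots,x_k$ through
\begin{equation}\label{param}
x_1=t_1e_1+y,\qquad t_1=-\frac1{a_1}\sum_{j\geq2}a_jt_j .
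\end{equation}
The area element is $\frac{|a|}{a_1}\,dy\,dx_2\cdots dx_k$. As $n_1\geq2$, preimages of null sets under $y\mapsto(t_1^2+|y|^2)^{1/2}$ are null sets. By Fubini's theorem, the preimage in $a^\perp$ of a null set of $[0,\infty)^k$ under $r$ is therefore a null set. So the following expression does not change if $g$ is modified on a null set of $[0,\infty)^k$.

\begin{defi}
Let $a\in\cO$ and let $g$ be an invariant Borel function such that $g\,t_1t_2$ is integrable on $a^\perp$. We define
$$
\mu_a(g)=-\frac1{a_1a_2|a|}\int_{a^\perp}g(x)\,t_1t_2\,dx .
$$
\end{defi}

\noindent
Clearly $\mu_{sa}=s^{-3}\mu_a$ for $s>0$.

\vskip 2mm\noindent
Now let $K$ be an invariant convex body, and let $N$, $h$, $\sigma$ be the restrictions of $\|\cdot\|_K$, $h_K$, $\sigma_K$ to $\R^k$. These are unconditional norms, and $h$ is dual to $N$. Their partial derivatives are bounded, and nonnegative on $[0,\infty)^k$. We fix a function $\phi\in C^1[0,\infty)$ that is constant on $[0,1]$, vanishes on $[2,\infty)$, has $\phi'<0$ on $(1,2)$, and satisfies $(n-1)\int_0^\infty\phi(s)s^{n-2}ds=1$. Polar coordinates in $a^\perp$ give
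\begin{equation}\label{sigmaint}
\frac1{\sigma(a)}=\frac1{|a|}\int_{a^\perp}\phi(\|x\|_K)\,dx=\frac1{a_1}\int\phi(\|x\|_K)\,dy\,dx_2\cdots dx_k ,
\end{equation}
where the second equality uses \eqref{param} and only requires $a_1>0$. We put $\psi=-\phi'\circ N\geq0$.

\begin{lemma}\label{LemDer}
For every $a\in\cO$, the derivatives $\partial_1\sigma(a)$ and $\partial_2\sigma(a)$ exist, and
$$
\frac{\partial_1\sigma(a)}{a_1}=\sigma(a)^2\,\mu_a\Big(\psi\,\frac{\partial_2N}{r_2}\Big),\qquad
\frac{\partial_2\sigma(a)}{a_2}=\sigma(a)^2\,\mu_a\Big(\psi\,\frac{\partial_1N}{r_1}\Big).
$$
\end{lemma}

\begin{proof}
The function $\phi(\|\cdot\|_K)$ is Lipschitz and has compact support. By the observation on null sets above, it is differentiable at almost every point of $a^\perp$, with derivative $-\psi\,t_1\,\partial_1N/r_1$ in direction $e_1$. In the last integral of \eqref{sigmaint} only $t_1$ depends on $a_2$, and $\partial t_1/\partial a_2=-t_2/a_1$. By dominated convergence,
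$$
\partial_2\Big(\frac1\sigma\Big)(a)=\frac1{a_1|a|}\int_{a^\perp}\psi\,\frac{\partial_1N}{r_1}\,t_1t_2\,dx=-a_2\,\mu_a\Big(\psi\,\frac{\partial_1N}{r_1}\Big).
$$
This is the second formula. The first follows in the same way if we solve $\langle a,x\rangle=0$ for $t_2$ instead of $t_1$.
\end{proof}

\noindent
For $\lambda\geq0$ we define, at the points of $(0,\infty)^k$ where $N$ is differentiable,
$$
D_\lambda=\lambda\,\frac{\partial_1N}{r_1}-\frac{\partial_2N}{r_2}.
$$
Then $r_1r_2D_\lambda$ is the derivative of $N$ along the vector field $\lambda r_2e_1-r_1e_2$, which is tangent to the curves $r_1^2+\lambda r_2^2={\rm const}$. By Lemma \ref{LemDer},
\begin{equation}\label{key}
\lambda\,\frac{\partial_2\sigma(a)}{a_2}-\frac{\partial_1\sigma(a)}{a_1}=\sigma(a)^2\,\mu_a(\psi D_\lambda),\qquad a\in\cO .
\end{equation}

\subsection{The measures $\mu_a$}

For $k\geq3$ the weight $t_1t_2$ in general changes sign on $a^\perp$. Nevertheless, $\mu_a$ is positive on invariant functions.

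\begin{lemma}\label{LemPos}
If $g\geq0$, then $\mu_a(g)\geq0$.
\end{lemma}

\begin{proof}
The image under $r$ of the signed measure $-t_1t_2\,dx$ on $a^\perp$ is finite on compact sets. So it suffices to consider continuous $g$ with compact support. For those,
$$
\frac1{|a|}\int_{a^\perp}g\,t_1t_2\,dx=\lim_{\eps\to0}\frac1{2\eps}\int_{\{|\langle a,x\rangle|\leq\eps\}}g\,t_1t_2\,dx .
$$
We average the integrand on the right over $O(V_3)\times\dots\times O(V_k)$. This replaces the indicator function of the slab by $P(a_1t_1+a_2t_2)$, where
$$
P(\tau)=\mathbb P\Big(\Big|\tau+\sum_{j\geq3}a_jr_j\xi_j\Big|\leq\eps\Big)
$$
and the $\xi_j$ are independent, with densities proportional to $(1-s^2)^{(n_j-3)/2}$ on $(-1,1)$. As $n_j\geq3$, they are symmetric unimodal. By Wintner's theorem, for fixed $r_3,\dots,r_k$ the function $P$ is even and nonincreasing on $[0,\infty)$. This also holds for $k=2$, when the sum is empty. Using the reflection $t_2\mapsto-t_2$, we see that the integral over the slab equals
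$$
\frac12\int_{\R^n}g\,t_1t_2\,\big[P(a_1t_1+a_2t_2)-P(a_1t_1-a_2t_2)\big]\,dx .
$$
Since $|a_1t_1+a_2t_2|-|a_1t_1-a_2t_2|$ has the sign of $t_1t_2$, the integrand is nonpositive.
\end{proof}

\noindent
We also need bounds that stay uniform as $a$ approaches the boundary of $\cO$.

\begin{lemma}\label{LemBounds}
Let $g\geq0$ be an invariant Borel function with bounded support such that $r_1r_2\,g$ is bounded. Let $a$ range over the unit vectors in $\cO$.
\begin{itemize}
\item[(i)] If $g$ is bounded, then $\sup_a\mu_a(g)<\infty$.
\item[(ii)] If $g$ has a positive lower bound almost everywhere on a nonempty open subset of $(0,\infty)^k$, then $\mu_a(g)$ has a positive lower bound for $a$ near $e_1$.
\item[(iii)] If $g$ has a positive lower bound almost everywhere near a point $se_1$, $s>0$, then $\inf_a\mu_a(g)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A standard Gaussian vector in $a^\perp$ satisfies $\mathbb E\,t_1t_2=-a_1a_2$. Therefore $\mu_a(e^{-|x|^2/2})=(2\pi)^{(n-1)/2}$. As $g$ is at most a multiple of $e^{-|x|^2/2}$, the claim follows from Lemma \ref{LemPos}.

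\vskip 2mm\noindent
In (ii) and (iii), Lemma \ref{LemPos} allows us to replace $g$ by a minorant $\chi=\prod_j\chi_j(r_j)$, where each $\chi_j(|x_j|)$ is a nonzero, nonnegative, smooth function on $V_j$ with compact support. Let
$$
m_j(t)=\int_{V_j\cap e_j^\perp}\chi_j\big(\sqrt{t^2+|y|^2}\big)\,dy,
$$
which means $m_j(t)=\chi_j(|t|)$ if $n_j=1$. Put $M_j(t)=\int_t^\infty\tau\,m_j(\tau)\,d\tau$ for $j=1,2$, and $M_j=m_j$ for $j\geq3$. All $M_j$ are even, nonnegative and smooth, with compact support and positive integral. For $j=1,2$, the Fourier transform of $t\,m_j(t)=-M_j'(t)$ is $-i\omega\widehat{M_j}(\omega)$. Fourier inversion along the line $\R a$ gives
$$
\mu_a(\chi)=\frac1{2\pi}\int_\R\xi^2\prod_{j=1}^k\widehat{M_j}(a_j\xi)\,d\xi=:\Lambda(a).
$$
The $\widehat{M_j}$ are Schwartz functions, so $\Lambda$ is defined and continuous on all of $\R^k\setminus\{0\}$. Moreover,
\begin{equation}\label{Lambda}
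\Lambda(a)=-\Psi_a''(0)\prod_{j:\,a_j=0}\int_\R M_j ,
\end{equation}
where $\Psi_a$ is the convolution of the functions $|a_j|^{-1}M_j(\cdot/a_j)$ with $a_j\neq0$.

\vskip 2mm\noindent
(ii) As $n_1\geq2$, we have $-M_1''(0)=m_1(0)>0$. Thus $\Lambda(e_1)>0$, and the claim follows by continuity.

\vskip 2mm\noindent
(iii) Here we can choose $\chi_2,\dots,\chi_k$ nonincreasing. Then every $M_j$ is nonincreasing on $[0,\infty)$ and satisfies $M_j''(0)<0$. Indeed, $M_j''(0)=-m_j(0)$ for $j=1,2$, and $M_j''(0)=\int\chi_j'(|y|)|y|^{-1}dy$ for $j\geq3$. These two properties are preserved by dilations. They are also preserved by convolutions. For the first property this is Wintner's theorem. For the second, $(M*\widetilde M)''(0)=-\int M'\widetilde M'$, and $M'\widetilde M'$ is nonnegative everywhere and positive in a punctured neighborhood of $0$. By \eqref{Lambda}, $\Lambda$ is positive on the unit sphere of $\R^k$, so it has a positive minimum there.
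\end{proof}

\noindent
{\bf Remark}
\vskip 1mm\noindent
By \eqref{key} and Lemma \ref{LemPos}, monotonicity of the norm along a family of ellipses is passed on to the section function. For the balls of $\ell_p^n$, $p\leq2$, monotonicity of section volumes in the squared coordinates of the normal was shown by a different method in \cite{ENT}.

\section{Characterizations of ellipsoids}

\subsection{Products of orthogonal groups}\label{SecBlocks}

\begin{theorem}\label{ThmBlocks}
Assume \eqref{dims}. An invariant convex body that satisfies \eqref{BP5} or \eqref{BP8} is an ellipsoid.
\end{theorem}

\noindent
The theorem follows by induction from the next statement.

\begin{prop}\label{PropMerge}
Assume \eqref{dims}. If an invariant convex body satisfies \eqref{BP5} or \eqref{BP8}, then there is $\lambda>0$ such that $D_\lambda=0$ almost everywhere.
\end{prop}

\subsubsection{Proof of Proposition \ref{PropMerge} for the fifth problem}

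After a dilation we have $h=\sigma$. For $j=1,2$ and $a\in\cO$ put $A_j(a)=\partial_jh(a)/a_j$. These functions are homogeneous of degree $-1$. Let $\cO_1=\cO\cap\{h=1\}$. As $|a|$ is bounded above and away from $0$ on $\cO_1$, the bounds of Lemma \ref{LemBounds} apply there.

We call $(r,a)$ a {\em dual pair} if $r\in(0,\infty)^k$, $N(r)=1$, $N$ is differentiable at $r$, and $a=\nabla N(r)$. Then $a\in[0,\infty)^k$, $h(a)=1$, and $r$ is a subgradient of $h$ at $a$. In particular,
\begin{equation}\label{dual}
r_j=a_jA_j(a)\quad\text{for }j=1,2,\qquad\text{if }a\in\cO .
\end{equation}
We fix $s>0$ with $N(se_1)=3/2$. By convexity, $r_1\partial_1N(r)\geq N(r)-N(r-r_1e_1)$. Hence
\begin{equation}\label{axis}
\psi\ \text{ and }\ \partial_1N/r_1\ \text{ have positive lower bounds almost everywhere near }se_1 .
\end{equation}

\vskip 1mm\noindent
{\em Step 1. There are $c,C>0$ such that $A_2\geq c$ and $A_1\leq C$ on $\cO_1$.}

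The first bound follows from Lemma \ref{LemDer}, \eqref{axis} and Lemma \ref{LemBounds}(iii). Consequently, $\partial_2h(b)\geq cb_2/2$ for all $b\in\cO$ with $h(b)\leq2$. Integrating in the second variable, we get for these $b$
$$
h(b)-h(b-b_2e_2)\geq cb_2^2/4 .
$$
By continuity this holds for $b=a$ whenever $(r,a)$ is a dual pair. The left hand side is then at most $a_2r_2$, so $a_2\leq4r_2/c$. Thus $\psi\,\partial_2N/r_2$ is bounded, and Lemmas \ref{LemDer} and \ref{LemBounds}(i) give the second bound.

\vskip 2mm\noindent
{\em Step 2. Choice of $\lambda$.}

If a dual pair has $a_2>0$, then also $a_1>0$. Otherwise the monotonicity of subgradients and Step 1 would give $r_1\leq\partial_1h(a+\eps e_1)\leq C\eps$ for all $\eps>0$. Together with \eqref{dual}, this shows that every dual pair satisfies
\begin{equation}\label{alternative}
\partial_2N(r)=0,\qquad\text{or}\qquad a\in\cO_1\ \text{ and }\ \frac{\partial_2N(r)}{r_2}=\frac{A_1(a)}{A_2(a)}\,\frac{\partial_1N(r)}{r_1}.
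\end{equation}
Let $\lambda=\sup_{\cO_1}A_1/A_2$, which is finite by Step 1. By \eqref{alternative} and homogeneity, $D_\lambda\geq0$. Also $\lambda>0$, since $\partial_2N$ does not vanish almost everywhere.

\vskip 2mm\noindent
{\em Step 3. If $(r,a)$ runs through dual pairs with $r\to e_1/N(e_1)$, then $a\to e_1/h(e_1)$.}

We have $h(e_1)=1/N(e_1)$ and $\langle r,a\rangle=1$. So any limit point $b$ of the vectors $a$ satisfies $h(b)=1=h(b_1e_1)$ and $b_1>0$. By \eqref{sigmaint},
$$
\frac{b_1}{h(b)}=\int\phi\Big(N\big(\sqrt{t_1^2+|y|^2},r_2,\dots,r_k\big)\Big)\,dy\,dx_2\cdots dx_k,\qquad t_1=-\frac1{b_1}\sum_{j\geq2}b_jt_j .
$$
The same integral with $t_1=0$ equals $b_1/h(b_1e_1)$. The integrand is nonincreasing in $|t_1|$. By \eqref{axis} it is strictly decreasing in $|t_1|$ when $|y|$ is close to $s$ and the other variables are small. If $b\neq b_1e_1$, then $t_1\neq0$ almost everywhere, and we get $h(b)>h(b_1e_1)$. Hence $b=b_1e_1=e_1/h(e_1)$.

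\vskip 2mm\noindent
{\em Step 4. Conclusion.}

Suppose that $D_\lambda>0$ at some point of differentiability of $N$. By homogeneity we may assume that $N=3/2$ at this point. The gradient of a convex function is continuous on the set where it exists. So $\psi D_\lambda$ satisfies the assumption of Lemma \ref{LemBounds}(ii). By \eqref{key}, there is $\delta>0$ such that $\lambda A_2-A_1\geq\delta$ for all $a\in\cO_1$ near $e_1/h(e_1)$. Since $A_1\leq C$, we get for these $a$
$$
\frac{A_1}{A_2}\leq\lambda_1:=\frac{\lambda}{1+\delta/C}<\lambda .
$$
By Step 3, \eqref{alternative} and homogeneity, $D_\lambda\geq(\lambda-\lambda_1)\,\partial_1N/r_1$ almost everywhere near $se_1$. In view of \eqref{axis}, Lemma \ref{LemBounds}(iii) now applies to $\psi D_\lambda$. It shows that $\lambda A_2-A_1\geq\delta'$ on {\em all} of $\cO_1$, for some $\delta'>0$. Then $\sup A_1/A_2\leq\lambda/(1+\delta'/C)$, which contradicts the definition of $\lambda$. Thus $D_\lambda=0$ almost everywhere. \qed

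\subsubsection{Proof of Proposition \ref{PropMerge} for the eighth problem}

By Section \ref{BackPDE}, $h_K$ and $\sigma_K$ are smooth on $\R^n\setminus\{0\}$. For $j=1,2$, write $u_j=\langle u,e_j\rangle$ and let $\partial_j$ be the derivative in direction $e_j$. Both functions are even in $u_j$, so
$$
\partial_jh_K=u_jA_j,\qquad\partial_j\sigma_K=u_jB_j
$$
with continuous functions $A_j$, $B_j$ on $\R^n\setminus\{0\}$. These are invariant, since $A_j(u)=\partial_jh(a)/a_j$ with $a=r(u)$ whenever $u_j\neq0$, and likewise for $B_j$.

The $A_j$ are positive. Where $u_j=0$, we have $A_j=\partial_j^2h_K>0$, because $e_j\perp u$. Where $u_j\neq0$, convexity gives $A_j\geq0$. Equality would make $u$ and its reflection in $e_j^\perp$ outer normals at the same point of the smooth boundary of $K$.

Let $\lambda=\max_{S^{n-1}}A_1/A_2>0$. At the point $r=\nabla h(a)$, where $a\in(0,\infty)^k$ and $h(a)=1$, we have $\nabla N(r)=a$. Therefore
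\begin{equation}\label{Dsmooth}
D_\lambda(r)=\frac\lambda{A_1(a)}-\frac1{A_2(a)}\geq0 .
\end{equation}
For $\nu>0$ consider the vector field $X_\nu=\nu u_1\partial_2-u_2\partial_1$ on $\R^n$. Then
$$
X_\nu h_K=u_1u_2(\nu A_2-A_1),\qquad X_\nu\sigma_K=u_1u_2(\nu B_2-B_1).
$$
Let $(c^{ij})$ be the cofactor matrix of $\nabla^2h_K+h_K\,{\rm Id}$ and put $\cM v=c^{ij}(\nabla_{ij}v+v\,\delta_{ij})$. The flow of $X_\nu$ consists of linear maps of determinant one. By \eqref{transform}, we may compose both $h_K$ and $f_K$ with this flow in the equation $\det(\nabla^2h_K+h_K\,{\rm Id})=f_K$. Differentiating and using \eqref{BP8}, we get
\begin{equation}\label{linearized}
\cM(X_\nu h_K)=X_\nu f_K=-(n+1)\,\frac{f_K}{\sigma_K}\,u_1u_2\,(\nu B_2-B_1)\qquad\text{on }S^{n-1}.
\end{equation}

Let $Q=\{u\in S^{n-1}:u_1>0,\ u_2>0\}$. For $u\in Q$ we have $r(u)\in\cO$. By \eqref{key}, \eqref{Dsmooth} and Lemma \ref{LemPos}, $\lambda B_2-B_1\geq0$ on $Q$. So $v=X_\lambda h_K$ satisfies \eqref{super} on $Q$. If $v=0$ on $Q$, then $D_\lambda=0$ by \eqref{Dsmooth}, and we are done.

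Suppose not. Hopf's lemma at the smooth boundary point $e_1$ of $Q$ gives
$$
(\lambda A_2-A_1)(e_1)=\partial_2v(e_1)>0 .
$$
By \eqref{Dsmooth} and continuity of $\nabla N$, the function $\psi D_\lambda$ satisfies the assumption of Lemma \ref{LemBounds}(iii). Thus $\lambda B_2-B_1$ has a positive lower bound on $Q$. As $B_2$ is bounded on the sphere, there is $0<\nu<\lambda$ with $\nu B_2-B_1\geq0$ on $Q$.

Put $\ell=u_1+u_2$ and $w=X_\nu h_K/\ell$ on $Q$. Since $u_1u_2/\ell\leq\min\{u_1,u_2\}$, the function $w$ tends to $0$ at $\partial Q$. As $\cM\ell=0$, equation \eqref{linearized} gives
$$
\ell\,c^{ij}\nabla_{ij}w+2c^{ij}\,\nabla_i\ell\,\nabla_jw\leq0\qquad\text{on }Q .
$$
By the strong maximum principle, $w$ has no negative minimum in $Q$. Hence $A_1\leq\nu A_2$ on $Q$, and by invariance and continuity on all of $S^{n-1}$. This contradicts $\nu<\lambda$. \qed

\subsubsection{Proof of Theorem \ref{ThmBlocks} and of the corollaries}

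Let $\lambda$ be given by Proposition \ref{PropMerge}. The Lipschitz function $N$ is then constant along the ellipses on which $r_1^2+\lambda r_2^2$ and $r_3,\dots,r_k$ are constant. Let $T$ be multiplication by $\sqrt\lambda$ on $V_2$ and the identity on $V_2^\perp$. Then $TK$ is invariant under $O(V_1\oplus V_2)\times O(V_3)\times\dots\times O(V_k)$, and by \eqref{transform} it again satisfies \eqref{BP5} or \eqref{BP8}. If $k=2$, then $TK$ is a ball. If $k\geq3$, the new decomposition has $k-1$ summands and satisfies \eqref{dims}. The theorem follows by induction on $k$.

\vskip 2mm\noindent
The first corollary is the case $k=2$, since one of $p$ and $n-p$ is at least $2$.

For the second, the group of linear symmetries of $K$ is compact, so after a linear map it is a closed subgroup of $O(n)$. If $n=3$ and the group is infinite, it contains all rotations about an axis. Being origin symmetric, $K$ is then invariant under $O(2)\times O(1)$. Let $n=4$ and let the group have dimension at least two. If it has rank two, it contains a maximal torus of $SO(4)$, and $K$ is invariant under $O(2)\times O(2)$. If it has rank one, its identity component is locally isomorphic to $SU(2)$. It then acts either transitively on $S^3$ or as $SO(3)$ on $\R^3\oplus\R$. In both cases $K$ is invariant under $O(3)\times O(1)$. \qed

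\vskip 3mm\noindent
{\bf Remarks}
\vskip 1mm\noindent
1. The condition $n_1\geq2$ cannot simply be dropped. The regular hexagon satisfies \eqref{BP5} in the plane and is invariant under $O(1)\times O(1)$.
\vskip 1mm\noindent
2. The conditions $n_j\geq3$ enter through Lemma \ref{LemPos}. A coordinate of a random point of $S^0$ or $S^1$ is not unimodal. For this reason our proof does not cover all unconditional bodies.

\subsection{Complex normed planes}

A convex body $K\subset\C^2=\R^4$ is {\em circled} if $e^{i\theta}K=K$ for all real $\theta$. The circled convex bodies are exactly the unit balls of complex norms.

\begin{theorem}\label{ThmComplex}
A circled convex body in $\C^2$ that satisfies \eqref{BP5} or \eqref{BP8} with $n=4$ is an ellipsoid.
\end{theorem}

\subsubsection{Proof of Theorem \ref{ThmComplex}}

We use the real scalar product $\langle u,y\rangle={\rm Re}(\bar u_1y_1+\bar u_2y_2)$. For $w\in\C$ let $u_w=(1,-\bar w)$, so that $\langle u_w,y\rangle={\rm Re}(y_1-wy_2)$. With a circled body $K$ we associate the positive functions
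$$
\rho(z)=\frac1{\|(z,1)\|_K},\qquad U(w)=\frac1{h_K(u_w)},\qquad F(w)=\frac1{\sigma_K(u_w)}
$$
on $\C$. They are related by
\begin{equation}\label{system}
\frac1{\rho(z)}=\sup_{w\in\C}|z-w|\,U(w),\qquad F(w)=\frac23\int_\C\frac{\rho(z)^3}{|z-w|}\,dz ,
\end{equation}
where $dz$ is Lebesgue measure. The first formula is the duality between $\|\cdot\|_K$ and $h_K$, as the complex multiples of the $u_w$ are dense in $\C^2$. For the second we substitute $y=(z\tau,\tau)$, with Jacobian $|\tau|^2$, and get
$$
\frac1{2\eps}\vol_4\{y\in K:|\langle u_w,y\rangle|\leq\eps\}=\int_\C\frac1{2\eps}\int_{\{|\tau|\leq\rho(z),\ |{\rm Re}((z-w)\tau)|\leq\eps\}}|\tau|^2\,d\tau\,dz .
$$
The integrand of the outer integral is at most $2\rho(z)^3/|z-w|$ and tends to $\frac23\rho(z)^3/|z-w|$ as $\eps\to0$.

If $K$ satisfies \eqref{BP5} or \eqref{BP8}, then $U\in C^1(\C)$. For \eqref{BP8} this follows from Section \ref{BackPDE}. For \eqref{BP5}, $U$ is a multiple of $F$. The function $\rho^3$ is Lipschitz, and both it and its gradient are $O((1+|z|)^{-3})$. So $F\in C^1(\C)$ by \eqref{system}.

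\vskip 2mm\noindent
For $\lambda>0$, the map $J(y_1,y_2)=(\lambda\bar y_2,\bar y_1/\lambda)$ is a real linear involution, so $|\det J|=1$. The body $JK$ is circled and satisfies the same equation as $K$, with the same constant. We denote its three functions by $\rho_\lambda$, $U_\lambda$, $F_\lambda$. The vector $J(z,1)$ is a complex multiple of $(\lambda^2/\bar z,1)$, and $J^tu_z$ is a complex multiple of $u_{\lambda^2/\bar z}$. Both factors have modulus $|z|/\lambda$. Hence
\begin{equation}\label{kelvin}
g_\lambda(z)=\frac\lambda{|z|}\,g\Big(\frac{\lambda^2}{\bar z}\Big)\qquad\text{for }z\neq0\text{ and }g\in\{\rho,U,F\}.
\end{equation}
In particular $U_\lambda(w)=\lambda^{-1}U_1(w/\lambda^2)$, where $U_1$ is positive and $C^1$ on all of $\C$. Let $\D_\lambda=\{|z|<\lambda\}$.

\begin{lemma}\label{LemSpheres}
Let $K$ be as in Theorem \ref{ThmComplex} and suppose that $U\leq U_\lambda$ on $\D_\lambda$. Then either $U=U_\lambda$ on $\C$, or there is $\eps>0$ such that $U_\lambda(w)-U(w)\geq\eps(\lambda-|w|)$ on $\D_\lambda$.
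\end{lemma}

\begin{proof}
For $z,w\in\D_\lambda$ let $m=|\lambda^2-z\bar w|/\lambda$. Then
$$
m^2-|z-w|^2=\lambda^{-2}(\lambda^2-|z|^2)(\lambda^2-|w|^2),
$$
and $|z-w|<m\leq2\lambda$. In \eqref{system} we map the exterior of $\D_\lambda$ to $\D_\lambda$ by the inversion. With \eqref{kelvin} we obtain, for $z\in\D_\lambda$,
$$
\frac1{\rho(z)}=\sup_{w\in\D_\lambda}\max\{|z-w|U(w),\,mU_\lambda(w)\},\qquad
\frac1{\rho_\lambda(z)}=\sup_{w\in\D_\lambda}\max\{|z-w|U_\lambda(w),\,mU(w)\}.
$$
Of the four products, $mU_\lambda(w)$ is the largest. So $\rho\leq\rho_\lambda$ on $\D_\lambda$. In the same way, for $w\in\D_\lambda$,
\begin{align}
F_\lambda(w)-F(w)&=\frac23\int_{\D_\lambda}\Big(\frac1{|z-w|}-\frac1m\Big)\big(\rho_\lambda(z)^3-\rho(z)^3\big)\,dz\nonumber\\
&\geq\frac{\lambda-|w|}{24\lambda^3}\int_{\D_\lambda}(\lambda-|z|)\big(\rho_\lambda(z)^3-\rho(z)^3\big)\,dz .\label{Fdiff}
\end{align}
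If the last integral vanishes, then $\rho=\rho_\lambda$ on $\D_\lambda$, and by \eqref{kelvin} on $\C$. Then $K=JK$ and $U=U_\lambda$. Otherwise the integral is positive, and in the case \eqref{BP5} this is the second alternative.

In the case \eqref{BP8}, let $\Omega=\{u\in S^3:|u_2|<\lambda|u_1|\}$, a solid torus with smooth boundary. On $\Omega$ we have $v=h_K-h_{JK}\geq0$ by assumption, and $f_K\leq f_{JK}$ by \eqref{Fdiff}. Let $(c^{ij})$ be the average over $t\in[0,1]$ of the cofactor matrices of $\nabla^2h_t+h_t\,{\rm Id}$, where $h_t=th_K+(1-t)h_{JK}$. It is positive definite, and
$$
c^{ij}(\nabla_{ij}v+v\,\delta_{ij})=f_K-f_{JK}\leq0\qquad\text{on }\Omega .
$$
So \eqref{super} holds, and $v=0$ on $\partial\Omega$ by \eqref{kelvin}. If $v=0$ on $\Omega$, then $U=U_\lambda$ on $\D_\lambda$, and hence on $\C$. Otherwise $v$ is positive on $\Omega$ and has positive inner normal derivative along $\partial\Omega$. By compactness this gives the second alternative.
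\end{proof}

\noindent
We now prove the theorem. Let $E$ be the set of all $\lambda>0$ such that $U\leq U_\lambda$ on $\D_\lambda$. It is closed in $(0,\infty)$. It is bounded, because $\lambda\in E$ implies $U(0)\leq U_1(0)/\lambda$.

It also contains all small $\lambda$. To see this, choose $0<r_0\leq1$ such that $r^{1/2}U(r\theta)$ is increasing in $r\in(0,r_0]$ for all $|\theta|=1$. This is possible since $U$ is positive and $C^1$. For $\lambda<r_0$ it gives $U(w)\leq U_\lambda(w)$ when $\lambda^2/r_0\leq|w|<\lambda$. For $|w|\leq\lambda^2/r_0$ we have
$$
U_\lambda(w)\geq\lambda^{-1}\min_{|\zeta|\leq1/r_0}U_1(\zeta),
$$
and for small $\lambda$ this exceeds the maximum of $U$ on the unit disc.

Let $\lambda_0=\max E$. The functions $W_\lambda(\zeta)=U_\lambda(\lambda\zeta)-U(\lambda\zeta)$ vanish for $|\zeta|=1$ and depend continuously on $\lambda$ in $C^1(\overline{\D_1})$. If the second alternative of Lemma \ref{LemSpheres} held at $\lambda_0$, we would therefore have $W_\lambda\geq0$ on $\D_1$ for all $\lambda$ near $\lambda_0$. This is impossible, so $U=U_{\lambda_0}$.

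\vskip 2mm\noindent
For $x\in\C$ we apply this to the image of $K$ under $(y_1,y_2)\mapsto(y_1-xy_2,y_2)$. For this circled body, $U$ is replaced by $U(\cdot+x)$. So for every $x$ there is $\lambda=\lambda(x)>0$ with
$$
U(w)=\frac\lambda{|w-x|}\,U\Big(x+\lambda^2\frac{w-x}{|w-x|^2}\Big),\qquad w\neq x .
$$
We finish with the calculus argument of \cite{LiZhu}. For $|\theta|=1$ and $R\to\infty$,
$$
R\,U(R\theta)=\lambda U(x)+\frac1R\big\langle\lambda U(x)\,x+\lambda^3\nabla U(x),\theta\big\rangle+o\Big(\frac1R\Big).
$$
The left hand side does not depend on $x$. Hence $\alpha=\lambda(x)U(x)$ is a positive constant, and $w_0=x+\alpha^2U(x)^{-3}\nabla U(x)$ is constant as well. The latter means that $\nabla(U^{-2})(x)=2\alpha^{-2}(x-w_0)$. Thus $U(x)^{-2}=\alpha^{-2}(|x-w_0|^2+\gamma)$ with $\gamma>0$. By homogeneity and continuity,
$$
h_K(u)^2=\alpha^{-2}\big(|u_2+\bar w_0u_1|^2+\gamma|u_1|^2\big),\qquad u\in\C^2 .
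$$
This is a positive definite quadratic form, so $K$ is an ellipsoid. \qed

\end{document}
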